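# Exact ranges of well-posedness for elliptic systems with block structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $t$-independent elliptic system in block form on the upper half-space, we determine exactly the exponents $p\in(1,\infty)$ for which the Dirichlet problem is compatibly well-posed. We do the same for the regularity problem, for $p\in(\frac n{n+1},\infty)$. Of the four endpoints obtained by Auscher and Egert, only the lower Dirichlet endpoint is sharp for every system. The regularity problem is always well-posed up to $p_+(L)$, rather than $q_+(L)$. The other two endpoints are determined by a growth exponent of local solutions.

## 1. Introduction

### Setting

Let $a$ and $d$ be bounded measurable complex matrix functions on $\mathbb R^n$, of sizes $m$ and $mn$. Assume that, for some $\lambda_0>0$,
$$\operatorname{Re}\,a(x)\xi\cdot\bar\xi\ge\lambda_0|\xi|^2,\qquad \operatorname{Re}\int d\nabla v\cdot\overline{\nabla v}\ge\lambda_0\|\nabla v\|_2^2\quad(v\in C_0^\infty).$$
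Put
$$\mathcal Lu=-\partial_t(a\partial_tu)-\operatorname{div}_x(d\nabla_xu),\quad L=-a^{-1}\operatorname{div}d\nabla,\quad L^\sharp=-(a^*)^{-1}\operatorname{div}d^*\nabla .$$
Write $\langle g\rangle_{p,E}=(|E|^{-1}\int_E|g|^p)^{1/p}$, and
$$WF(t,x)=\langle F\rangle_{2,(t/2,2t)\times B(x,t)},\qquad \tilde NF=\sup_{t>0}WF(t,\cdot).$$
The Sobolev conjugates are $p_*=np/(n+p)$ and $p^*=np/(n-p)$, with $p^*=\infty$ for $p\ge n$. The Hardy space $H^p$ is $L^p$ when $p>1$.

The *Dirichlet problem* $(D)_p$ asks, given $f\in L^p$, for a weak solution of $\mathcal Lu=0$ in $\mathbb R^{1+n}_+$ with $\tilde Nu\in L^p$ and
$$\lim_{t\to0}\langle u-f(x)\rangle_{1,(t/2,2t)\times B(x,t)}=0\quad\text{for a.e. }x.\tag{1.1}$$
The *regularity problem* $(R)_p$ asks, given $f$ with $\nabla f\in H^p$, for a solution with $\tilde N(\nabla u)\in L^p$ and (1.1).

As in [AE], a problem is *compatibly well-posed* if three conditions hold: it has a unique solution, the maximal function is bounded in norm by the data, and the solution is the energy solution whenever $f\in\dot H^{1/2,2}$.

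### Previous results

Let $(p_-(L),p_+(L))\subset(1_*,\infty)$ be the maximal open interval on which $a(1+t^2L)^{-1}a^{-1}$ is uniformly bounded on $H^p$. Let $q_+(L)$ be the corresponding upper endpoint for $t\nabla(1+t^2L)^{-1}a^{-1}$. One has $p_+(L)\ge q_+(L)^*$, and $q_+(L)$ can be arbitrarily close to $2$ when $n\geq2$.

Building on [A] and [M], Auscher and Egert [AE, Theorems 1.1–1.3] proved compatible well-posedness of:

- $(D)_p$ for $p_-(L)<p<p_+(L)^*$;
- $(R)_p$ for $p_-(L)_*\vee1_*<p<q_+(L)$;
- the Dirichlet problem with data in the Hölder space $\dot\Lambda^\alpha$ for $0\le\alpha<1-n/p_+(L)$, where $\dot\Lambda^0=\mathrm{BMO}$.

They described their ranges as likely to be sharp. To my knowledge these remain the best results for general block systems. Related work treats weights and degenerate operators [CMP, ACMP], explicit bounds for the critical numbers [BE], the range of the first-order method [ABE], and $p$-elliptic equations [DP].

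Necessary and sufficient conditions, or duality between the two problems, are known for constant coefficient systems on Lipschitz domains [S1, KS]. There are also duality results for equations with De Giorgi–Nash–Moser bounds [S2, HKMP].

### New results

Call $v$ *harmonic* in an open subset of $\mathbb R^n$ if $\operatorname{div}d\nabla v=0$ there weakly. Put $A_rg(x)=\langle g\rangle_{2,B(x,r)}$.

**Definition.** For $2\le p\le\infty$, let $\gamma_L(p)$ be the infimum of all $\gamma\ge0$ for which there is $C$ such that
$$\langle A_rv\rangle_{p,B(x,R)}\le C(R/r)^\gamma A_{4R}v(x)\tag{1.2}$$
whenever $0<r\le R$ and $v$ is harmonic in $B(x,4R)$. Write $\gamma^\sharp=\gamma_{L^\sharp}$, and set
$$p_D(L)=\sup\{p\in[2,\infty):\gamma_L(p)<1\},\qquad
p_R(L)=\begin{cases}p_D(L^\sharp)'&\text{if }\gamma^\sharp(\infty)\ge1,\\[2pt] \dfrac n{n+1-\gamma^\sharp(\infty)}&\text{if }\gamma^\sharp(\infty)<1.\end{cases}$$
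These numbers depend only on $d$.

**Theorem 1.**

(a) For $1<p<\infty$, $(D)_p$ is compatibly well-posed if and only if $p_-(L)<p<p_D(L)$.

(b) For $1_*<p<\infty$, $(R)_p$ is compatibly well-posed if and only if $p_R(L)<p<p_+(L)$.

(c) For $1<p<\infty$, the condition in (b) is equivalent to compatible well-posedness of $(D)_{p'}$ for $\mathcal L^*$. It is also equivalent to the reverse Riesz inequality
$$\|L^{1/2}f\|_p\lesssim\|\nabla f\|_p\qquad(f\in W^{1,2}).\tag{1.3}$$

(d) The set $\mathcal H^1(L)$ of exponents for which the adapted Hardy–Sobolev space $\mathbb H^{1,p}_L$ equals $\dot H^{1,p}\cap L^2$, with equivalent quasinorms, is $(p_R(L),q_+(L))$.

Part (d) settles the lower endpoint left open after [AE, Theorem 9.7].

**Theorem 2.** Let $0\le\alpha<1-\gamma_L(\infty)$ and $f\in\dot\Lambda^\alpha$. There is a unique solution $u$ with (1.1) and $\sup_{t,x}t^{-\alpha}W(u-f)(t,x)<\infty$. This supremum is $\lesssim\|f\|_{\dot\Lambda^\alpha}$, and $u$ is the energy solution if $f\in\dot H^{1/2,2}$.

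The next theorem compares the new ranges with the old ones.

**Theorem 3.**

(a) Always $\gamma_L(p)\le n\big(\frac1{p_+(L)}-\frac1p\big)_+$. Hence $p_D(L)\ge p_+(L)^*$, $p_R(L)\le p_-(L)_*\vee1_*$, and $\gamma_L(\infty)\le n/p_+(L)$.

(b) If $d$ depends on only $k$ coordinates, $3\le k\le n$, then $\gamma_L(p)\le k\big(\frac1{p_+(L)}-\frac1p\big)_+$ and $p_+(L)>\frac{2k}{k-2}$.

(c) For every $n\ge5$ there is a scalar equation with $p_+(L)^*<\infty$ and $p_-(L)_*>1$, but with $p_D(L)=\infty$, $p_R(L)<1$ and $\gamma_L(\infty)<1$.

(d) For $n\ge5$, the infimum of $p_D(L)$ over all $L$ is $\frac{2n}{n-4}$.

Thus the regularity range is strictly enlarged for *every* system with $q_+(L)<\infty$. For $n\ge3$, the upper bound valid for all block systems rises from $2+\varepsilon$ to $\frac{2n}{n-2}+\varepsilon$. The Dirichlet endpoint $p_+(L)^*$ fails to be sharp for some systems in every dimension in which it can be finite.

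Theorem 1(c) does not conflict with the failure of duality in [M], where the maximal functions use $L^p$ averages instead of $L^2$ averages. Theorem 2 is only a sufficient condition. The semigroup regularity statements of [AE] are not claimed in the new ranges.

Several ideas are borrowed. Lemma 3.2 is a Campanato iteration. The use of reverse Hölder conditions is inspired by [S1]. Section 5 adapts the duality method of [AE, §21]. Lemma 6.2 is a Runge approximation in the spirit of [GSU]; since unique continuation in $x$ is unavailable, it uses analyticity in $t$.

## 2. Notation and quoted facts

Put $B_r=B(0,r)$, $Z(x,r)=(-r,r)\times B(x,r)$ and $[U]_{x,r}=\langle U\rangle_{2,Z(x,r)}$. Let $\mathbf A=\operatorname{diag}(a,d)$, $\mathcal R_t=(1+t^2L)^{-1}$, $P_t=e^{-tL^{1/2}}$ and $Pf(t,x)=P_tf(x)$. Let $\mathcal M_qg=(\mathcal M|g|^q)^{1/q}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. The tent space norm is
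$$\|F\|_{T^p}=\|SF\|_p,\qquad SF=\Big(\int_0^\infty(A_tF(t))^2\,\frac{dt}t\Big)^{1/2}.$$
Fix an even $\Phi\in C_0^\infty(B_1)$ with integral $1$, and let $\Phi_t=t^{-n}\Phi(\cdot/t)$.

A *solution* is a weak solution of $\mathcal Lu=0$. The symbols $W^*,\tilde N^*$ refer to Whitney boxes enlarged by a fixed factor; $\|\tilde N^*F\|_p\simeq\|\tilde NF\|_p$. Our hypotheses are invariant under translations and dilations of the coefficients, so we normalize balls freely.

We use the following facts. Numbers refer to the version of [AE] dated August 3, 2022.

**(F1)** [§16] Solutions satisfy Caccioppoli's inequality. They and their gradients satisfy weak reverse Hölder inequalities, with any positive exponent on the right. The $t$-derivatives of a solution are solutions. Hence a solution is smooth in $t$ with values in $W^{1,2}_{\rm loc}$, and $\partial_t^2u=Lu$ on each slice. Its derivatives on interior slices are bounded by its $L^2$ norm.

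By the block structure, a solution that is $W^{1,2}$ up to a boundary ball and has zero trace there extends to an odd solution across that ball.

**(F2)** [§§3, 16, 17] $L$ has a bounded $H^\infty$-calculus on $L^2$, and $\|L^{1/2}f\|_2\simeq\|\nabla f\|_2$. The families $T_t=\mathcal R_t$ and $T_t=t\nabla\mathcal R_t$ have *rapid decay*:
$$\|1_FT_t1_E\|_{2\to2}\le C_K(1+\operatorname{dist}(E,F)/t)^{-K}\quad\text{for every }K.$$
Also $L^*=a^*L^\sharp(a^*)^{-1}$. For $f\in L^2$, $Pf$ solves $(D)_2$, and it is the energy solution if $f\in L^2\cap\dot H^{1/2,2}$.

**(F3)** [Lemmas 8.23, 8.26, 9.8, Remark 9.9] Let $2<p<\infty$ and $f\in L^2\cap L^p$. We have $\|\tilde NF\|_p\lesssim\|F\|_{T^p}$. If $\eta$ is holomorphic on a fixed sector larger than that of $L$, and $|\eta(z)|\le\min(|z|^n,|z|^{-1})$, then $\|\eta(t^2L)f\|_{T^p}\lesssim\|f\|_p$.

If $T_t$ has rapid decay, then $\tilde N(T_tf)\lesssim\mathcal M_2f$. If also $\|T_tg\|_{T^2}\lesssim\|g\|_2$ for all $g$, then $\|T_tf\|_{T^p}\lesssim\|f\|_p$. By the standard change of aperture, a rapidly decaying family also acts boundedly on $T^p$, through $F\mapsto T_tF(t)$.

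**(F4)** [§§8, 9.2, and Step 1 of the proof of Proposition 17.7] Let $\psi(z)=cz^{n+3}(1+z)^{-2n-6}$, normalized by $\int_0^\infty\psi(s^2)\,ds/s=1$, and put $Q_t=\psi(t^2L)$. For $1_*<p\le2$ one may take $\|f\|_{\mathbb H_L^{1,p}}=\|t^{-1}Q_tf\|_{T^p}$. This quantity controls $\|\nabla f\|_{H^p}$ for $f\in L^2$, and controls $\|\tilde N(\nabla Pf)\|_p$ for $f\in W^{1,2}$.

**(F5)** [Proposition A.5] If $p>1_*$ and $\tilde N(\nabla u)\in L^p$, then $u$ has a trace $f$ in the sense of (1.1), with $\|\nabla f\|_{H^p}\lesssim\|\tilde N\nabla u\|_p$. Moreover $W^*(u-f(x))(t,x)\lesssim t\tilde N^*(\nabla u)(x)$ a.e.

**(F6)** [§6, Theorem 11.1] We have $p_+(L)>2$ and $p_+(L^\sharp)=(p_-(L)\vee1)'$. If $n\le2$, then $p_+(L)=\infty$. Inequality (1.3) holds for $2\le p<p_+(L)$.

We also use two elementary estimates. Let $E_s$ be the $s$-neighbourhood of $E$. Fubini's theorem and Jensen's inequality give
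$$\int_0^s\!\!\int_E|F|^p\lesssim s\int_{E_s}(\tilde NF)^p\qquad(0<p\le2).\tag{2.1}$$
Since $WF(t,x)\lesssim W^*F(t,y)$ for $y\in B(x,t)$,
$$\|WF(t,\cdot)\|_\infty\lesssim t^{-n/p}\|W^*F(t,\cdot)\|_p.\tag{2.2}$$

### Reduction to a priori estimates

By (F2) and density, compatible well-posedness of $(D)_p$ and of $(R)_p$ imply, respectively,
$$\|\tilde N(Pf)\|_p\lesssim\|f\|_p\qquad(f\in L^2\cap L^p),\tag{2.3}$$
$$\|\tilde N(\nabla Pf)\|_p\lesssim\|\nabla f\|_{H^p}\qquad(f\in W^{1,2}\cap\dot H^{1,p}).\tag{2.4}$$

Conversely, these estimates give everything except uniqueness. For (2.3), this is the density argument of [AE, §17.3].

For (2.4), approximate $f$ by Schwartz functions $f_k$ in $\dot H^{1,p}$, and also in $\dot H^{1/2,2}$ if $f$ lies there. Modulo constants, $Pf_k$ converges locally to a solution $u$ with $\|\tilde N\nabla(u-Pf_k)\|_p\to0$. By (F5), the trace of $u$ is $f$ after adjusting the constant. If $f\in\dot H^{1/2,2}$, then $Pf_k$ also converges to the energy solution.

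## 3. The growth exponent

By covering, the factor $4$ in (1.2) may be replaced by any larger one.

**Lemma 3.1.** The function $\gamma_L$ is nondecreasing in $p$ and convex in $1/p$, with $\gamma_L(2)=0$. For $q\le p$, $\gamma_L(p)\le\gamma_L(q)+n/q-n/p$. In particular $\gamma_L$ is continuous.

*Proof.* Fubini's theorem gives $\gamma_L(2)=0$. Hölder's inequality gives monotonicity and convexity. Since $A_rv(y)\lesssim\inf_{B(y,r)}A_{2r}v$, we have $\gamma_L(\infty)\le\gamma_L(q)+n/q$. Convexity gives the stated inequality. ∎

Consequently:

- for $2\le p<\infty$, $p<p_D(L)$ if and only if $\gamma_L(p)<1$;
- for $1<p\le2$, $p>p_R(L)$ if and only if $\gamma^\sharp(p')<1$;
- for $1_*<p\le1$, $p>p_R(L)$ if and only if $\gamma^\sharp(\infty)<n+1-n/p$.

Fix $N=n+1$.

**Lemma 3.2.** Let $2\le p\le\infty$ and $\gamma>\gamma_L(p)$. Suppose $w_0,\dots,w_N\in L^2(B(x,4s))$ satisfy $Lw_j=w_{j+1}$ weakly in this ball, with $w_j\in W^{1,2}_{\rm loc}$, for $j<N$. Then for $t\le s$,
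$$\langle A_tw_0\rangle_{p,B(x,s)}\lesssim(s/t)^\gamma\sum_{j=0}^Ns^{2j}A_{4s}w_j(x).$$

*Proof.* Take $x=0$, $s=1$ and $\gamma_L(p)<\gamma_1<\gamma$. Let $y\in B_2$, $r\le1$ and $\delta\le1/4$.

For $j<N$, write $w_j=v+e$ in $B(y,r)$, with $v$ harmonic and $e\in W_0^{1,2}(B(y,r))$. The Gårding and Poincaré inequalities give $A_re(y)\lesssim r^2A_rw_{j+1}(y)$. Apply (1.2) to $v$, and use $A_{\delta r}e\le\delta^{-n/2}A_re(y)$ on $B(y,r/4)$. This gives
$$\langle A_{\delta r}w_j\rangle_{p,B(y,r/4)}\le C\delta^{-\gamma_1}\big(A_rw_j(y)+\delta^{-n/2}r^2A_rw_{j+1}(y)\big).$$
For $j=N$, we simply have $(\delta r)^{2N}A_{\delta r}w_N\le r^{2N}A_rw_N(y)$ on $B(y,r/4)$.

Therefore $E_r=\sum_j\delta^{-jn/2}r^{2j}A_rw_j$ satisfies
$$\langle E_{\delta r}\rangle_{p,B(y,r/4)}\le C\delta^{-\gamma_1}E_r(y),$$
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta^{-\gamma_1}\le\delta^{-\gamma}$. Taking $L^p$ norms in $y$ gives
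$$\|E_{\delta r}\|_{L^p(B_\rho)}\le\delta^{-\gamma}\|E_r\|_{L^p(B_{\rho+r/4})}\qquad(\rho+r/4\le2).$$
Iteration yields $\|E_{\delta^k}\|_{L^p(B_1)}\le\delta^{-k\gamma}\|E_1\|_{L^p(B_2)}\lesssim\delta^{-k\gamma}\sum_jA_4w_j(0)$. Finally, choose $k$ with $\delta^{k+1}<t\le\delta^k$. ∎

Let $U$ be a solution in $Z(x,5s)$. By (F1), the lemma applies to $w_j=\partial_t^{k+2j}U(\tau)$. Thus for $|\tau|\le s$ and $t\le s$,
$$\langle A_t\partial_t^kU(\tau)\rangle_{p,B(x,s)}\lesssim s^{-k}(s/t)^\gamma[U]_{x,5s}.\tag{3.1}$$
If $U$ is odd, then $[U]_{y,t}\le\int_0^tA_t\partial_tU(\tau)(y)\,d\tau$, so
$$\big\langle[U]_{\cdot,t}\big\rangle_{p,B(x,s)}\lesssim(t/s)^{1-\gamma}[U]_{x,5s}.\tag{3.2}$$
For $p=2$, both estimates hold with $\gamma=0$ by Fubini's theorem.

**Lemma 3.3.** Let $2<p<\infty$, $\gamma>\gamma_L(p)$, and $F(s)\in D(L^N)$ for $s>0$. Then for $\lambda\ge1$,
$$\|F(\lambda\,\cdot)\|_{T^p}\lesssim\lambda^\gamma\sum_{j=0}^N\|(s^2L)^jF(s)\|_{T^p}.$$

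*Proof.* Choose $q\in(p,\infty)$ with $\gamma_L(q)<\gamma$, and put $\rho=(q/2)'<(p/2)'$. Let $0\le g\in L^{(p/2)'}$. Average over balls of radius $s$, then use Hölder's inequality and Lemma 3.2:
$$\int(A_{s/\lambda}F(s))^2g\le\int\langle A_{s/\lambda}F(s)\rangle_{q,B(x,s)}^2\,\mathcal M_\rho g(x)\,dx\lesssim\lambda^{2\gamma}\sum_j\int\big(A_{4s}(s^2L)^jF(s)\big)^2\mathcal M_\rho g.$$
Integrate against $ds/s$. Conclude by the boundedness of $\mathcal M_\rho$ on $L^{(p/2)'}$ and a change of aperture. ∎

**Proposition 3.4.** If $2\le q<p_+(L)$, then harmonic functions satisfy
$$\langle v\rangle_{q,B(x,2R)}\lesssim A_{4R}v(x),\tag{3.3}$$
and hence $\gamma_L(q)=0$. Conversely, $\gamma_L(q)=0$ implies $q\le p_+(L)$.

*Proof.* Let $q<p_+(L)$. By [AE, Lemma 7.4], some power $\mathcal R_t^\ell$ has $L^2$–$L^q$ off-diagonal estimates of every order. Take $x=0$, $R=1$ and $g=\chi v$, where $\chi\in C_0^\infty(B_4)$ equals $1$ on $B_3$. Then $aLg=g_0+\operatorname{div}g_1$, where the $g_i$ vanish on $B_3$ and $\|g_i\|_2\lesssim A_4v(0)$. We have
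$$g=\mathcal R_1^\ell g+2\ell\int_0^1\mathcal R_t^\ell\,t\mathcal R_ta^{-1}(g_0+\operatorname{div}g_1)\,dt.$$
By duality, $t\mathcal R_ta^{-1}\operatorname{div}$ has rapid decay. So the integrand is bounded in $L^q(B_2)$ by $CA_4v(0)$, uniformly in $t$. This proves (3.3), and Jensen's inequality gives $\gamma_L(q)=0$.

Conversely, suppose $\gamma_L(q)=0$, where we may assume $2<q<\infty$. Let $h=\mathcal R_1^Ng$ with $\|g\|_2=1$. Taking $L^q$ norms in $x$ in Lemma 3.2 gives $\|A_th\|_q\le C_\varepsilon t^{-\varepsilon}$ for $t\le1$ and every $\varepsilon>0$. Thus $(\Phi_{t/2}-\Phi_t)*h$ has $L^q$ norm $O(t^{-\varepsilon})$. Its $L^2$ norm is $O(t)$, because $\|\nabla h\|_2\lesssim1$. Interpolating and summing over dyadic $t$ gives $\|h\|_r\lesssim1$ for $2\le r<q$.

By scaling, $\mathcal R_t^N$ is $L^2$–$L^r$ bounded for these $r$. Interpolation with the $L^2$ off-diagonal estimates makes it uniformly $L^r$ bounded [AE, Lemmas 4.14 and 4.7]. The same follows for $\mathcal R_t$ from
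$$\mathcal R_t=(N-1)\int_0^\infty(1+\sigma)^{-N}\mathcal R^N_{t\sqrt{\sigma/(1+\sigma)}}\,d\sigma.\qquad∎$$

Theorem 3(a) follows from this proposition, Lemma 3.1 and (F6).

## 4. The estimates

**Proposition 4.1.** Estimate (2.3) holds for $2<p<p_D(L)$.

*Proof.* Choose $\gamma_L(p)<\gamma<1$. Put $\phi(z)=e^{-\sqrt z}-(1+z)^{-1}$, so that $|\phi(z)|\lesssim\min(|z|^{1/2},|z|^{-1})$. By (F3), it suffices to show $\|\phi(t^2L)f\|_{T^p}\lesssim\|f\|_p$.

Calderón's reproducing formula gives
$$\phi(t^2L)f=\phi_0(t^2L)f+\int_1^\infty F_\lambda(\lambda t)\,\frac{d\lambda}\lambda,$$
where
$$\phi_0(z)=\phi(z)\int_0^1\psi(\lambda^2z)\,\frac{d\lambda}\lambda,\qquad F_\lambda(s)=\phi(\lambda^{-2}s^2L)Q_sf.$$
Up to a constant, $\phi_0$ satisfies the bound in (F3). So does $\lambda z^j\phi(\lambda^{-2}z)\psi(z)$, uniformly for $\lambda\ge1$ and $j\le N$. Lemma 3.3 therefore gives $\|F_\lambda(\lambda\,\cdot)\|_{T^p}\lesssim\lambda^{\gamma-1}\|f\|_p$. This is integrable against $d\lambda/\lambda$. ∎

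**Proposition 4.2.** Estimate (2.4) holds for $2<p<p_+(L)$.

*Proof.* Let $u=Pf$ and $B=B(x,4t)$. Apply Caccioppoli's inequality to $u-f_B$, and write $u(\tau)-f_B=\int_0^\tau\partial_tu+(f-f_B)$. With Poincaré's inequality, this gives
$$W(\nabla u)(t,x)\lesssim t^{-1}\langle u-f_B\rangle_{2,(0,4t)\times B}\lesssim\langle\partial_tu\rangle_{2,(0,4t)\times B}+\langle\nabla f\rangle_{2,B}.$$
By (2.1),
$$\tilde N(\nabla u)\lesssim\mathcal M_2(\tilde N\partial_tu)+\mathcal M_2(\nabla f).$$
Since $\partial_tu=-P(L^{1/2}f)$ and $p<p_+(L)\le p_D(L)$, Proposition 4.1 and (F6) finish the proof. ∎

**Proposition 4.3.** If $p_R(L)<p<2$, then $\|s^{-1}Q_sf\|_{T^p}\lesssim\|\nabla f\|_{H^p}$ for $f\in W^{1,2}\cap\dot H^{1,p}$. Hence (2.4) holds, by (F4).

*Proof.* We start with an atomic criterion. Let $1_*<p\le1$. An *atom* is a function $f$ supported in a ball $B(x_0,r)$ with $\|\nabla f\|_2\le r^{n/2-n/p}$. It satisfies $\|f\|_2\lesssim r^{1+n/2-n/p}$. Elements of $W^{1,2}\cap\dot H^{1,p}$ have atomic decompositions that converge in $\dot W^{1,2}$ [AE, Proposition 8.31].

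Let $T:\dot W^{1,2}\to T^2$ be bounded and linear, and let $0\le\gamma<n+1-n/p$. Suppose that for every atom, and every $x$ with $D=|x-x_0|\ge4r$,
$$A_s(Tf(s))(x)\lesssim r^{-n/p}(r/s)^{n+1-\gamma}(1+D/s)^{-n-2}.\tag{4.1}$$
Then $S(Tf)(x)\lesssim r^{-n/p}(r/D)^{n+1-\gamma}$, which has bounded $L^p$ quasinorm on $\{D\ge4r\}$. On $B(x_0,4r)$, use Hölder's inequality and the $T^2$ bound. So $T$ is bounded from $\dot H^{1,p}$ to $T^p$.

*The case $p\le1$.* Take $Tf(s)=s^{-1}Q_sf$, which has the $T^2$ bound by (F2). Choose $\gamma^\sharp(\infty)<\gamma<n+1-n/p$. For $s\le r$, (4.1) follows from rapid decay.

For $s>r$, let $h$ be supported in $B(x,s)$ with $\|h\|_2=1$. The families $(s^2L^\sharp)^j\psi(s^2L^\sharp)$, $j\le N$, are polynomials in the resolvent, so they have rapid decay. Lemma 3.2 for $L^\sharp$, with exponent $\infty$, gives
$$A_r(Q_s^*h)(x_0)\lesssim(s/r)^\gamma s^{-n/2}(1+D/s)^{-n-2}.$$
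Since $|\langle Q_sf,h\rangle|\lesssim\|f\|_2\,r^{n/2}A_r(Q_s^*h)(x_0)$, we obtain (4.1).

*The case $1<p<2$.* Write $s^{-1}Q_sf=T_0f(s)+T_1f(s)$, where $T_0f(s)=s^{-1}Q_s(\Phi_s*f)$. Then
$$T_1f(s)=\sum_{k\ge0}2^{-k}Q_sG(2^{-k}s),\qquad G(t)=t^{-1}(\Phi_{t/2}-\Phi_t)*f.$$
Classical Littlewood–Paley theory gives $\|G\|_{T^p}\lesssim\|\nabla f\|_p$.

Choose $\gamma^\sharp(p')<\gamma<1$. The adjoint of $G\mapsto Q_sG(s/\lambda)$ is $H\mapsto Q_{\lambda t}^*H(\lambda t)$. By Lemma 3.3 for $L^\sharp$ and (F3), its norm on $T^{p'}$ is $O(\lambda^\gamma)$. Hence
$$\|T_1f\|_{T^p}\lesssim\sum_k2^{-k(1-\gamma)}\|\nabla f\|_p\lesssim\|\nabla f\|_p.$$

The same series shows that $T_1:\dot W^{1,2}\to T^2$ is bounded, and therefore so is $T_0$. For an atom with exponent $1$, we have $|\Phi_s*f|\lesssim rs^{-n}1_{B(x_0,r+s)}$. Rapid decay now gives (4.1) for $T_0$, with exponent $1$ and $\gamma=0$. Thus $T_0:\dot H^{1,1}\to T^1$ is bounded. Complex interpolation gives the bound for $T_0$ at $p$. ∎

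## 5. Uniqueness

**Lemma 5.1.** Let $2\le q\le\infty$. Take $\nu=0$ if $q=2$, and $\nu>\gamma^\sharp(q)$ otherwise. Let $u$ be a nonzero solution in $\mathbb R_+^{1+n}$, and put
$$\omega(t,R)=t^{-\nu}\|Wu(t,\cdot)\|_{L^{q'}(B_R)}.$$
Suppose that $\omega(t,R)\to0$ as $t\to0$ for each $R$, and that $\omega(t,R)\le CR^C$ for $R\ge1$ and $t\le R$. Then there is a nonzero harmonic function $v$ on $\mathbb R^n$ with
$$A_Rv(0)\lesssim R^{-1}Wu(2R,0)\qquad(R\ge1).$$

*Proof.* By covering, the hypotheses also hold for $W^*$. We show that $u$ is a polynomial in $t$.

Let $G\in C_0^\infty(\mathbb R_+^{1+n})$. Let $H_0$ be the energy solution of $\mathcal L^*H_0=G$ with zero trace, extended oddly. For $k\ge1$, the function $H=\partial_t^{2k}H_0$ is odd and solves $\mathcal L^*H=\partial_t^{2k}G$ in the half-space. Since $\nabla H_0\in L^2$, repeated use of Caccioppoli's inequality gives, for large $R$,
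$$\|H\|_{W^{1,2}(Z(0,4R)\setminus Z(0,R/4))}\le C_kR^{1-2k}.\tag{5.1}$$

Let $\theta$ be a cutoff with compact support in the half-space, equal to $1$ near $\operatorname{supp}G$. Testing the two equations with $\theta u$ and $\theta H$ gives
$$|\langle u,\partial_t^{2k}G\rangle|\lesssim\iint|\nabla\theta|\,e,\qquad e=|u||\nabla H|+|\nabla u||H|.$$
With the natural choice of $\theta$,
$$|\langle u,\partial_t^{2k}G\rangle|\lesssim\frac1\varepsilon\int_\varepsilon^{2\varepsilon}\!\!\int_{B_{2R}}e+\frac1R\iint_{(Z(0,2R)\setminus Z(0,R))\cap\{t>0\}}e.\tag{5.2}$$

Suppose $Z(x,10s)$ misses $\operatorname{supp}G$, and $t\le s/2$. Average over balls of radius $t$ and apply Caccioppoli's inequality to $u$ and $H$. Then use Hölder's inequality and (3.2) for $\mathcal L^*$:
$$\begin{aligned}\frac1t\int_t^{2t}\!\!\int_{B(x,s)}e&\lesssim\frac1t\int_{B(x,2s)}W^*u(t,y)[H]_{y,4t}\,dy\\&\lesssim t^{-\nu}\|W^*u(t,\cdot)\|_{L^{q'}(B(x,2s))}\;s^{n/q-1+\nu}[H]_{x,10s}.\end{aligned}\tag{5.3}$$
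Covering $B_{2R}$ by balls of a fixed small radius, we see that the first term in (5.2) tends to $0$ with $\varepsilon$.

For the part $t<R/100$ of the second term, use (5.3) with $s=R/20$ and sum over dyadic $t$. On the remaining part, the $W^{1,2}$ norm of $u$ is $O(R^C)$. By (5.1), the second term is therefore $O(R^{C'-2k})$, with $C'$ independent of $k$ and $G$. Letting $R\to\infty$ gives $\partial_t^{2k}u=0$ for large $k$.

Write $u=\sum_{j=0}^Jt^ju_j(x)$ with $u_J\ne0$. As $t\to0$, $Wu(t,x)\to|u_0(x)|$ a.e. The hypothesis and Fatou's lemma give $u_0=0$, so $J\ge1$. Then $v=\partial_t^Ju$ is a nonzero $t$-independent solution. Caccioppoli's inequality gives $A_Rv(0)\lesssim R^{-J}Wu(2R,0)$. ∎

**Proposition 5.2.** Uniqueness holds for $(D)_p$ when $2<p<p_D(L)$, and for $(R)_p$ when $p_R(L)<p<p_+(L)$.

*Proof.* Suppose $u\ne0$ solves the problem with zero data. In each case we apply Lemma 5.1 and show that $v=0$, a contradiction.

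*Dirichlet problem.* By (1.1) and the reverse Hölder inequality, the $L^2$ averages of $u$ over slightly smaller Whitney boxes tend to $0$ a.e. They are dominated by $C\tilde Nu\in L^2_{\rm loc}$. By dominated convergence and covering, $\|Wu(t,\cdot)\|_{L^2(B_R)}\to0$. So the lemma applies with $q=2$.

By (2.2), $A_Rv(0)\lesssim R^{-1-n/p}$. For $\gamma_L(p)<\gamma<1$, (1.2) gives $\|A_1v\|_{L^p(B_R)}\lesssim R^{\gamma-1}\to0$.

*Regularity problem.* By (F5) and (2.2),
$$\|Wu(t,\cdot)\|_p\lesssim t,\qquad\|Wu(t,\cdot)\|_\infty\lesssim t^{1-n/p}.$$
The lemma applies with the following choices.

- If $p\ge2$, take $q=2$.
- If $1<p<2$, take $q=p'$ and $\gamma^\sharp(p')<\nu<1$.
- If $p\le1$, the two bounds give $\|Wu(t,\cdot)\|_1\lesssim t^{n+1-n/p}$. Take $q=\infty$ and $\gamma^\sharp(\infty)<\nu<n+1-n/p$.

We obtain $A_Rv(0)\lesssim R^{-n/p}$. If $p<2$, this gives $\|v\|_{L^2(B_R)}\to0$. If $p\ge2$, choose $p<r<p_+(L)$; then (3.3) gives $\|v\|_{L^r(B_R)}\to0$. (This last case is also in [AE, §21.2].) ∎

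The Dirichlet problem for $p\le2$ and the regularity problem for $p=2$ are covered by [AE]. So sufficiency in Theorem 1(a) and (b) is proved.

## 6. Necessity

If $v$ is harmonic, then $tv(x)$ is an odd solution. We approximate it by solutions to which a global estimate applies, and then absorb the error.

### 6.1 Absorption and self-improvement

Fix $\beta\in\{0,1\}$ and put $m_{\rho,r}U(y)=\sup_{\rho<t\le r}t^{-\beta}[U]_{y,t}$.

We say that $(H_{p,\beta})$ holds if, for every $\varepsilon>0$, there is $C_\varepsilon$ with the following property. For every $v$ harmonic in a ball $B(x,10r)$, there is an odd solution $V$ in $Z(x,5r)$ with
$$[V-tv]_{x,5r}\le\varepsilon rA_{10r}v(x),\qquad\langle m_{0,r}V\rangle_{p,B(x,r)}\le C_\varepsilon r^{1-\beta}A_{10r}v(x).$$

**Lemma 6.1.** Let $2<p<\infty$. If $\gamma_L(p)\le1$ and $(H_{p,\beta})$ holds, then $\gamma_L(q)\le1-\beta$ for some $q>p$.

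*Proof. Step 1.* For $0<\kappa<1$, let $K_\kappa<\infty$ be the least constant such that
$$s^\beta\langle m_{\kappa s,s}U\rangle_{p,B(x,s)}\le K_\kappa[U]_{x,5s}$$
for all $x,s$ and all odd solutions $U$ in $Z(x,5s)$. We bound $K_\kappa$ independently of $\kappa$.

Normalize $x=0$, $s=1$ and $[U]_{0,5}=1$. Let $\delta\le1/10$ and $y\in B_1$. Let $v_y$ be harmonic in $B(y,10\delta)$ with the same boundary values as $\partial_tU(0)$. Since $L\partial_tU(0)=\partial_t^3U(0)$,
$$A_{10\delta}(v_y-\partial_tU(0))(y)\lesssim\delta^2A_{10\delta}\partial_t^3U(0)(y),\qquad A_{10\delta}v_y(y)\le C_\delta.$$
As $U(0)=\partial_t^2U(0)=0$, Taylor's formula gives $[U-tv_y]_{y,5\delta}\lesssim\delta^3E(y)$, where
$$E=A_{10\delta}\partial_t^3U(0)+\frac1\delta\int_0^{5\delta}A_{10\delta}\partial_t^3U(\tau)\,d\tau.$$
By (3.1) with $\gamma=3/2$, we have $\langle E\rangle_{p,B_1}\lesssim\delta^{-3/2}$.

Let $V_y$ be given by $(H_{p,\beta})$ for $v_y$ and $r=\delta$. On $B(y,\delta)$,
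$$m_{\kappa,1}U\le C_\delta+m_{0,\delta}V_y+m_{\kappa\delta,\delta}(U-V_y).$$
Apply the definition of $K_\kappa$ to $U-V_y$:
$$\langle m_{\kappa,1}U\rangle_{p,B(y,\delta)}\le C_{\delta,\varepsilon}+K_\kappa\big(C\delta^{3-\beta}E(y)+C_\delta\varepsilon\big).$$
Now take the $L^p$ average over $y\in B_1$. By Fubini's theorem, the left side controls $\langle m_{\kappa,1}U\rangle_{p,B_1}$, with a constant independent of $\delta$. Taking the supremum over $U$,
$$K_\kappa\le C_{\delta,\varepsilon}+K_\kappa(C\delta^{1/2}+C_\delta\varepsilon).$$
Choose first $\delta$ and then $\varepsilon$ so that the bracket is at most $1/2$. Thus $\sup_\kappa K_\kappa<\infty$.

*Step 2.* Take $U=tv$ and let $\kappa\to0$. For $v$ harmonic in $B(x,5r)$, we get
$$\Big\langle\sup_{t\le r}t^{1-\beta}A_tv\Big\rangle_{p,B(x,r)}\lesssim r^{1-\beta}A_{5r}v(x).\tag{6.1}$$
Let $v$ be harmonic in $B_{10}$ with $A_{10}v(0)=1$, and put $F=1+\sup_{t\le1}t^{1-\beta}A_tv$. By (6.1), $\langle F\rangle_{p,B_1}\lesssim1$.

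Let $B=B(x,r)\subset B_1$ and $y,z\in B$. For $r\le t\le1$ we have $B(y,t)\subset B(z,3t)$, so $t^{1-\beta}A_tv(y)\lesssim F(z)$. (If $3t>1$, the left side is $O(1)$.) Likewise $r^{1-\beta}A_{5r}v(x)\lesssim F(z)$. Together with (6.1), this gives
$$\langle F\rangle_{p,B}\lesssim\inf_BF\le\langle F\rangle_{1,B}.$$
Gehring's lemma [G, Chapter V] yields $\langle F\rangle_{q,B_{1/2}}\lesssim1$, with $q>p$ and a constant independent of $v$. Hence $\langle A_tv\rangle_{q,B_{1/2}}\lesssim t^{\beta-1}$. ∎

### 6.2 A uniform Runge approximation

Let $\Omega=\{6<|x|<9\}$ and $Z^+=(0,5)\times B_5$. Fix $\chi\in C_0^\infty(B_8)$ equal to $1$ on $B_7$.

**Lemma 6.2.** Let $n\ge3$ and $\varepsilon>0$. There is $C_\varepsilon$, depending only on $\varepsilon$, the dimensions and the ellipticity bounds, with the following property. If $v$ is harmonic in $B_{10}$ and $A_{10}v(0)\le1$, then there is $f\in C_0^\infty(\Omega)$ with
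$$\|\nabla f\|_\infty\le C_\varepsilon,\qquad\|Pf-tv\|_{L^2(Z^+)}\le\varepsilon.$$

*Proof.* Suppose not. Then for each $k$ there are coefficients $a_k,d_k$, with uniform bounds, and a function $v_k$ for which the conclusion fails with $C_\varepsilon=k$. Let $P^{(k)}$ be the corresponding Poisson extension. Separating a point from a convex balanced set in $L^2(Z^+)$ gives $G_k$ of norm $1$ with
$$|\langle tv_k,G_k\rangle|\ge\varepsilon+k\sup\{|\langle P^{(k)}f,G_k\rangle|:f\in C_0^\infty(\Omega),\ \|\nabla f\|_\infty\le1\}.\tag{6.2}$$
The left side is bounded. We show that it tends to $0$, which is a contradiction.

Let $H_k$ be the energy solution of $\mathcal L_k^*H_k=G_k$ with zero trace, extended oddly. Then $\|\nabla H_k\|_2\lesssim1$, and $H_k$ solves the homogeneous equation for $|x|>5$. Applying Caccioppoli's inequality on nested cylinders with gaps of order $1/j$ gives
$$\sup_{\tau\in\mathbb R}\|\partial_t^jH_k(\tau)\|_{W^{1,2}(\Omega)}\le C^jj!\qquad(j\ge1).\tag{6.3}$$

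*Step 1: for every $j$, $w_{j,k}=\partial_t^jH_k(0)$ tends to $0$ in $W^{1,2}_{\rm loc}(\Omega)$.*

For even $j$ these functions vanish. For odd $j$ we use the following observation. If $w_k$ is bounded in $W^{1,2}(\Omega)$ and $a_k^*w_k\to0$ in distributions, then $w_k\to0$ in $L^2(\Omega)$. Indeed, $(w_k)$ is precompact in $L^2(\Omega)$ and $a_k^*w_k\to0$ weakly, so $\lambda_0\|w_k\|_2^2\le|\langle a_k^*w_k,w_k\rangle|\to0$.

For $f\in C_0^\infty(\Omega)$, Green's formula gives
$$\langle P^{(k)}f,G_k\rangle=\int a_kf\cdot\overline{w_{1,k}}.$$
To verify this, test the equation for $H_k$ with $P^{(k)}f-\zeta(t)f(x)$, where $\zeta$ is a cutoff with $\zeta(0)=1$, and integrate by parts. By (6.2), $a_k^*w_{1,k}\to0$ in distributions. Hence $w_{1,k}\to0$ in $L^2(\Omega)$.

Now suppose $w_{j,k}\to0$ in $L^2(\Omega)$. In $\Omega$,
$$-\operatorname{div}d_k^*\nabla w_{j,k}=a_k^*w_{j+2,k}.$$
Test with $\eta^2w_{j,k}$, where $\eta\in C_0^\infty(\Omega)$. By (6.3) and Gårding's inequality, $\nabla w_{j,k}\to0$ in $L^2_{\rm loc}(\Omega)$. The equation then shows that $a_k^*w_{j+2,k}\to0$ in distributions. The observation completes the induction.

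*Step 2: propagation in $t$.* Put
$$z_k(\tau)=\int d_k(v_k\otimes\nabla\chi)\cdot\overline{\nabla_xH_k(\tau)}-d_k\nabla v_k\cdot\overline{H_k(\tau)\otimes\nabla\chi}\ dx.$$
The integrand is supported in a compact subset of $\Omega$, and $z_k(0)=0$. By (6.3), the $z_k$ extend holomorphically to a fixed strip about $\mathbb R$, where they are locally uniformly bounded. By Step 1, all their derivatives at $0$ tend to $0$. Montel's theorem gives $z_k\to0$ locally uniformly.

Since $v_k$ is harmonic, we also have $z_k(\tau)=\int d_k\nabla(\chi v_k)\cdot\overline{\nabla_xH_k(\tau)}\,dx$ for a.e. $\tau$.

*Step 3: conclusion.* Put $y_k(\tau)=\int a_k\chi v_k\cdot\overline{H_k(\tau)}\,dx$, so that $y_k(0)=0$. Since $H_k(\tau)\in L^2$ and $n\ge3$, Sobolev's inequality gives $|y_k(\tau)|\lesssim\|\nabla_xH_k(\tau)\|_2$. Hence $\|y_k\|_{L^2(0,\infty)}\lesssim1$.

For $T\ge5$, let $\zeta(t)=t\zeta_0(t/T)$, where $\zeta_0$ is a fixed smooth cutoff equal to $1$ on $[0,1]$. Testing the equation for $H_k$ with $\zeta(t)\chi v_k$ gives
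$$\langle tv_k,G_k\rangle=\int_0^\infty\zeta z_k-\int_0^\infty\zeta''y_k.$$
Therefore $\limsup_k|\langle tv_k,G_k\rangle|\lesssim\|\zeta''\|_2\lesssim T^{-1/2}$. Let $T\to\infty$. ∎

### 6.3 The endpoints

Estimates (2.3) and (1.3) hold at $p=2$. By interpolation, if one of them holds at some exponent, it holds at all exponents between that one and $2$.

**(i) If $p>2$ and (2.3) holds, then $p<p_D(L)$.**

Otherwise we may assume $p=p_D(L)<\infty$. Then $\gamma_L(p)=1$ and $n\ge3$. Let $V$ be the odd extension of the function $Pf$ from Lemma 6.2. By (2.1), $[V]_{y,t}\lesssim\mathcal M_2(\tilde NPf)(y)$. So (2.3) and scaling give $(H_{p,0})$.

Lemma 6.1 yields $\gamma_L(q)\le1$ for some $q>p$. Convexity and $\gamma_L(2)=0$ then force $\gamma_L(p)<1$, a contradiction.

**(ii) If $p>2$ and (1.3) holds, then $p<p_+(L)$.**

Otherwise we may assume $p=p_+(L)<\infty$. Then $\gamma_L(p)=0$ and $n\ge3$. With the same $V$,
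$$t^{-1}[V]_{y,t}\le[\partial_tV]_{y,t}\lesssim\mathcal M_2\big(\tilde NP(L^{1/2}f)\big)(y).$$
Proposition 4.1 and (1.3) give $(H_{p,1})$. By Lemma 6.1, $\gamma_L(q)=0$ for some $q>p_+(L)$. This contradicts Proposition 3.4.

**(iii) If $1<p<2$ and (2.3) holds, then $p>p_-(L)$.**

Otherwise we may assume $p=p_-(L)$, so that $p'=p_+(L^\sharp)$. By the $L^2$ boundedness of the semigroup, (2.2) and (2.3),
$$\|P_{2t}f\|_2\lesssim\|W(Pf)(t,\cdot)\|_2\lesssim t^{n/2-n/p}\|f\|_p.$$
By duality, the Poisson semigroup $P_t^\sharp$ of $L^\sharp$ maps $L^2$ to $L^{p'}$, with the corresponding bound. We verify $(H_{p',1})$ for $L^\sharp$, which gives the same contradiction as in (ii).

Let $v$ be harmonic for $d^*$ in $B_{10}$, with $A_{10}v(0)=1$, and put $g=\chi v$. The function $Y=P^\sharp g-v$ extends to an odd adjoint solution in $\mathbb R\times B_7$, with $\sup_\tau\|Y(\tau)\|_{L^2(B_7)}\lesssim1$. For $0<\sigma<1$, put
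$$V(t)=tv+\frac12\int_{t-\sigma}^{t+\sigma}Y(\tau)\,d\tau.$$
This is an odd adjoint solution, and $[V-tv]_{0,5}\lesssim\sigma$.

For $|t|\le\sigma/2$, oddness of $Y$ gives $V(t)=\frac12\int_{\sigma-t}^{\sigma+t}P_\tau^\sharp g\,d\tau$. So $|V(t)|\le|t|h$, where
$$h=|P_\sigma^\sharp g|+\int_{\sigma/2}^{3\sigma/2}|P_\tau^\sharp(L^\sharp)^{1/2}g|\,d\tau,\qquad\|h\|_{p'}\le C_\sigma.$$
Therefore $m_{0,1}V\le\mathcal M_2h+C_\sigma$ on $B_1$, as required.

**(iv) If $1<p<2$ and (1.3) holds, then $p>p_R(L)$.**

Let $g\in L^2\cap L^{p'}$. The functional $f\mapsto\langle aL^{1/2}f,g\rangle$ is bounded on both $\dot W^{1,2}$ and $\dot W^{1,p}$. By the Helmholtz decomposition, it equals $\langle\nabla f,h\rangle$ for some $h\in L^2\cap L^{p'}$ with $\|h\|_{p'}\lesssim\|g\|_{p'}$. Replacing $f$ by $\mathcal R_tf$ gives
$$a^*\,t(L^\sharp)^{1/2}(1+t^2L^\sharp)^{-1}g=(t\nabla\mathcal R_t)^*h.$$
The family $(t\nabla\mathcal R_t)^*=(tL^{1/2}\mathcal R_t)^*(\nabla L^{-1/2})^*$ has rapid decay and a $T^2$ bound. By (F3), the displayed function has $T^{p'}$ norm $\lesssim\|g\|_{p'}$.

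By matching Taylor expansions at $0$, write
$$e^{-\sqrt z}=r_0(z)+r_1(z)\frac{\sqrt z}{1+z}+\eta(z).$$
Here $r_0,r_1$ are polynomials in $(1+z)^{-1}$ without constant term, and $|\eta(z)|\lesssim\min(|z|^n,|z|^{-1})$. Applying (F3) to the three terms gives (2.3) for $L^\sharp$ at $p'$. By (i), $\gamma^\sharp(p')<1$.

**(v) If $1_*<p\le1$ and (2.4) holds, then $p>p_R(L)$.**

Put $\mu=n+1-n/p>0$. Let $v$ be harmonic for $d^*$ in $B_R$, and put $b(r)=r^\mu A_rv(0)$.

Let $r\le s\le R/8$. Take $f=\chi_rv$, where $0\le\chi_r\in C_0^\infty(B_{2r})$ is a standard cutoff equal to $1$ on $B_r$. By Caccioppoli's inequality and accretivity,
$$\|\nabla f\|_{H^p}\lesssim r^{n/p-1}A_{4r}v(0),\qquad r^nA_rv(0)^2\lesssim\Big|\int af\cdot\bar v\Big|.$$

Let $u=Pf$, extended oddly. It is a solution away from $\{0\}\times\operatorname{supp}f$. Let $\theta$ be a standard cutoff equal to $1$ on $Z(0,3s)$ and supported in $Z(0,4s)$. Over the half-space,
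$$\iint\mathbf A\nabla(\theta u)\cdot\overline{\nabla(tv)}=-\int af\cdot\bar v,\qquad\iint\mathbf A\nabla u\cdot\overline{\nabla(\theta tv)}=0.$$
Subtracting leaves only terms supported in $\Sigma=Z(0,4s)\setminus Z(0,3s)$. The odd function $u$ has mean zero on $\Sigma$. Poincaré's inequality for $u$ and Caccioppoli's inequality for $v$ therefore give
$$\Big|\int af\cdot\bar v\Big|\lesssim s^{n+1}A_{8s}v(0)\langle\nabla u\rangle_{2,\Sigma}.$$
By the reverse Hölder inequality,
$$\langle\nabla u\rangle_{2,\Sigma}\lesssim\langle\nabla u\rangle_{p,Z(0,5s)\setminus Z(0,2s)}\lesssim s^{-n/p}\|\tilde N^*\nabla u\|_{L^p(s<|y|<6s)}.$$
In the last step, the part $|t|<s$ is handled by (2.1). The part $t\ge s$ lies in an enlarged Whitney box over each point of the annulus.

These annuli have bounded overlap for $s=2^jr$. Combining the estimates with (2.4), we obtain
$$b(r)^2\le\epsilon_j\,b(4r)\,b(2^{j+3}r)\quad(j\geq0,\ 2^{j+3}r\le R),\qquad\sum_j\epsilon_j^p\le C.\tag{6.4}$$
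The numbers $\epsilon_j$ may depend on $v$ and $r$, but $C$ does not. The same estimates with $s=\rho/8$ give $b(r)^2\le C_1b(4r)b(\rho)$ for $8r\le\rho\le R$.

Enlarge $C_1$ so that $b(r)\le C_1b(\rho)$ for $\rho/8\le r\le\rho$. Induction on scales then gives $b(r)\le C_1b(\rho)$ for all $r\le\rho\le R$.

In (6.4), some $j<J$ has $\epsilon_j\lesssim J^{-1/p}$. So for a large fixed $J$, we have $b(r)\le\frac12b(2^{J+2}r)$ whenever $2^{J+2}r\le R$. Iterating, $b(r)\lesssim(r/R)^cb(R)$ for some $c>0$. The centre was arbitrary, so $\gamma^\sharp(\infty)<\mu$.

### 6.4 End of the proof of Theorem 1

Necessity in (a) is (i) and (iii).

For $p>1$, (2.4) implies (1.3), since the Whitney averages of $\partial_tPf$ converge a.e. to $-L^{1/2}f$. Thus (ii), (iv) and (v) give necessity in (b), and the equivalence with (1.3) in (c). The equivalence with $(D)_{p'}$ for $\mathcal L^*$ follows by comparing (a) and (b), using (F6).

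For (d), Proposition 4.3 extends to $f\in L^2\cap\dot H^{1,p}$ by density and Fatou's lemma. With (F4), this gives $(p_R(L),2)\subset\mathcal H^1(L)$. Conversely, if $p<2$ lies in $\mathcal H^1(L)$, then (F4) gives (2.4), and so $p>p_R(L)$. Finally, $\mathcal H^1(L)\cap[2,\infty)=[2,q_+(L))$ by [AE, Theorem 9.7 and Corollary 11.2]. ∎

## 7. Proof of Theorem 2

Choose $\gamma_L(\infty)<\gamma<1-\alpha$. Suppose $g\in L^2$ equals a constant $c$ on $B(x,5s)$. Then $Pg-c$ extends to an odd solution in $Z(x,5s)$; to see this, mollify $g$ and pass to the limit using Caccioppoli's inequality. By (3.2) with exponent $\infty$,
$$[Pg-c]_{x,t}\lesssim(t/s)^{1-\gamma}s^{-n/2}\|g\|_2\qquad(t\le s).\tag{7.1}$$

*Existence.* Let $\|f\|_{\dot\Lambda^\alpha}\le1$. Then $A_Rf(0)=O(R^\alpha\log R)$. By (7.1), the limit $u=\lim_{R\to\infty}P(1_{B(x,R)}f)$ exists in $L^2_{\rm loc}(\overline{\mathbb R_+^{1+n}})$ and is independent of $x$. It is a solution, and the construction reproduces constants.

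For $B=B(x,r)$, put $g=(f-f_B)1_{16B}$. Over $16B$,
$$u-f=(Pg-g)+U,\qquad U=\sum_{j\ge4}P\big((f-f_B)1_{2^{j+1}B\setminus2^jB}\big).$$
For $y\in B$ and $t\le2r$, (7.1) gives
$$[U]_{y,t}\lesssim(t/r)^{1-\gamma}r^\alpha\sum_jj\,2^{-j(1-\gamma-\alpha)}\lesssim(t/r)^{1-\gamma}r^\alpha.$$
Also $\|g\|_2\lesssim r^{n/2+\alpha}$. Hence $W(u-f)(r,x)\lesssim r^\alpha$. With $B$ fixed, the same decomposition and the $L^2$ theory give (1.1), as well as $\|W(u-f)(t,\cdot)\|_{L^2(B)}\to0$.

*Uniqueness and compatibility.* Let $w=u-\tilde u$, where $\tilde u$ is either another solution of the problem, or the energy solution with trace $f$. In the latter case, $\|\tilde u(t)-f\|_2\lesssim t^{1/2}$.

In both cases, $w$ satisfies the bounds of Lemma 5.1 with $q=2$. In the first case, the limit at $t=0$ is obtained as in Proposition 5.2. Moreover $Ww(R,0)\lesssim R^\alpha$ for $R\ge1$.

If $w\ne0$, the lemma gives a nonzero entire harmonic $v$ with $A_Rv(0)\lesssim R^{\alpha-1}$. By (1.2), $A_rv(0)\lesssim(R/r)^\gamma R^{\alpha-1}\to0$ as $R\to\infty$, for every $r$. This is a contradiction. ∎

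## 8. Proof of Theorem 3(b)–(d)

**(b)** Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$, with $d=d(x')$. Let $v$ be harmonic, with $L^2$ norm $1$, in a large fixed ball. By difference quotients, all derivatives $\partial_{x''}^\sigma v$ are harmonic, with bounded $L^2$ norms on smaller balls.

Let $2\le q<p_+(L)$. By (3.3) and Sobolev embedding in $x''$, the function $h(x')=\sup_{|x''|<2}|v(x',x'')|$ is bounded in $L^q(\{|x'|<2\})$. For $x\in B_1$ and $r\le1$,
$$A_rv(x)^2\lesssim r^{-k}\int_{|y'-x'|<r}h(y')^2\,dy'.$$
For $p\ge q$, Young's inequality in $\mathbb R^k$ gives $\|A_rv\|_{L^p(B_1)}\lesssim r^{-k(1/q-1/p)}$. This proves the bound on $\gamma_L$.

By Meyers' estimate [G, Chapter V], the derivatives $\partial_{x''}^\sigma v$ are locally bounded in $W^{1,2+\varepsilon}$. Sobolev embedding, first in $x''$ and then in $x'$, bounds $v$ in $L^q(B_2)$ for some $q>2k/(k-2)$. Thus $\gamma_L(q)=0$, and $p_+(L)\ge q$ by Proposition 3.4.

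**(c) and (d)** We use Frehse's example [F]. Let $0<\nu<k/2-1$ and $\mu=-\nu+i$. The number $\mu(\mu+k-2)$ is not real, so there is $\rho$ with
$$\operatorname{Re}\rho>0,\qquad(k-1)\rho^2=\mu(\mu+k-2).$$
Let $\Pi=x'\otimes x'/|x'|^2$. Take $m=1$, $a=1$ and
$$d=\operatorname{diag}\big(\rho^{-1}\Pi+\rho(I_k-\Pi),\ I_{n-k}\big).$$
This matrix is bounded and strictly accretive.

In polar coordinates, one checks that $v=x_1|x'|^{\mu-1}$ is harmonic for $x'\ne0$. It lies in $W^{1,2}_{\rm loc}$, and $\{x'=0\}$ has zero capacity, so $v$ is harmonic in $\mathbb R^n$. Since $A_rv(x)\gtrsim r^{-\nu}$ for $|x'|<r/2$,
$$\gamma_L(p)\ge\nu-k/p.\tag{8.1}$$
As $d^*=\bar d$, we also have $\gamma^\sharp=\gamma_L$.

For (c), take $k=4$ and $4/5<\nu<1$. By (8.1) and Proposition 3.4, $p_+(L)=p_+(L^\sharp)\le4/\nu<n$. Hence $p_+(L)^*<\infty$ and $p_-(L)_*>1$. On the other hand, (b) gives $\gamma^\sharp(\infty)=\gamma_L(\infty)\le4/p_+(L)<1$. So $p_D(L)=\infty$ and $p_R(L)<1$.

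For (d), take $k=n$ and let $\nu\uparrow n/2-1$. By (8.1), $p_D(L)\le n/(\nu-1)$, which tends to $2n/(n-4)$. For every $L$, parts (a) and (b) give $p_D(L)>2n/(n-4)$. ∎
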